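\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vZZ}{\vec{\mathbb{Z}}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Locally finite primitive\\ highly-arc-transitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
It is shown that an infinite, locally finite, highly-arc-transitive digraph can have an automorphism group that is primitive on the vertices. For every prime $p\geq 5$ there are continuum many such digraphs with in- and out-valency $4p^2$. They have one end and their descendant sets are trees. As a consequence, a compact open subgroup of a totally disconnected locally compact group can be both a maximal subgroup and tidy for an element of scale greater than one.
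\end{abstract}

\section*{Introduction}

Cameron, Praeger and Wormald \cite{CPW} began the study of infinite digraphs whose automorphism group is transitive on $k$-arcs for every $k$, the highly-arc-transitive digraphs. A recurring theme has been to find out how much structure this symmetry forces on a locally finite digraph. Under additional hypotheses it forces a great deal: M\"oller, Poto\v{c}nik and Seifter \cite{MPS} determine all the two-ended examples of prime valency. In general it forces less than was first suspected. Malni\v{c}, Maru\v{s}i\v{c}, Seifter and Zgrabli\'c \cite{MMSZ} found locally finite examples without Property Z, and DeVos, Mohar and \v{S}\'amal \cite{DMS} found examples in which the reachability relation is universal. Both results answer questions from \cite{CPW}.

Property Z and a non-universal reachability relation are two particular sources of blocks of imprimitivity. Behind both questions lies the problem of whether an infinite, locally finite, highly-arc-transitive digraph has to have blocks at all. Primitive highly-arc-transitive digraphs of finite out-valency were constructed by Evans \cite{Evans1997,Evans2001} and by Emms and Evans \cite{EE}, and their descendant sets are analysed in \cite{AE}, but these digraphs have infinite in-valency. Among finite digraphs other than directed cycles, the first primitive 2-arc-transitive examples are due to Giudici, Li and Xia \cite{GLX}. They asked whether primitivity puts a bound on $k$ for $k$-arc-transitive digraphs, and the bound $k\leq 2$ has been proved for many families of finite groups, see for instance \cite{CCGLPX,CY}. We know of no earlier locally finite primitive digraph of valency at least two that is even 3-arc-transitive.

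The main result of this paper (Theorem~\ref{TMain}) is that \emph{for every prime $p\geq 5$ there are $2^{\aleph_0}$ pairwise non-isomorphic primitive highly-arc-transitive digraphs with in- and out-valency $4p^2$}. In particular the locally finite version of the question in \cite{GLX} has a negative answer. By Proposition~\ref{PNecessary} these digraphs lack Property Z and have a universal reachability relation. The same proposition shows that every such digraph has one end, so tree-like constructions such as that of \cite{DMS} cannot produce them, and that its valency must be composite. We do not determine which composite numbers occur. The last section describes the descendant sets (Theorem~\ref{TDescendants}) and draws a consequence for tidy subgroups (Corollary~\ref{CTidy}).

The construction has two parts. In Section~\ref{SSquares} we define a digraph on the squares of the Cayley graph of a right-angled Coxeter group, and reduce high arc-transitivity and primitivity to conditions on the defining graph of the group. The automorphisms used there, which act on one side of a wall only, are of the kind introduced by Haglund and Paulin \cite{HP}, see also \cite{BF,White}. In Sections~\ref{SFrames} and~\ref{SMain} a suitable defining graph is obtained from Ol'shanskii's theorem on quotients of hyperbolic groups \cite{Ol}. Iterating that theorem in order to control subgroups is also Ol'shanskii's method. The idea of using infinite groups of this sort as local actions, in order to get a non-discrete primitive group, appears in Smith's work on the box product \cite{SmithBox}.

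\section*{Notation and terminology}

A \emph{digraph} $\Gamma$ consists of a set of vertices and a set of ordered pairs of vertices, called \emph{arcs}. If $(u,v)$ is an arc then $v$ is an \emph{out-neighbour} of $u$ and $u$ is an \emph{in-neighbour} of $v$. The numbers of these are the \emph{out-} and \emph{in-valency} of a vertex, and $\Gamma$ is \emph{locally finite} if they are always finite. Connectedness, distance and ends refer to the underlying undirected graph. Our \emph{graphs} have no loops, and an edge is a set of two vertices.

A \emph{$k$-arc} is a sequence $v_0,\ldots,v_k$ in which each vertex after the first is an out-neighbour of the preceding one. We call $\Gamma$ \emph{highly-arc-transitive} if $\Aut(\Gamma)$ is transitive on $k$-arcs for all $k\geq 0$. The \emph{descendants} of $v$ are the last vertices of the $k$-arcs starting at $v$, for $k\geq0$. A digraph isomorphic to its reverse is \emph{skew-symmetric}.

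Let $\vZZ$ be the digraph on the integers with arcs $(i,i+1)$. A connected digraph has \emph{Property Z} if it maps homomorphically onto $\vZZ$. The \emph{reachability relation} is the smallest equivalence relation on the arcs under which arcs with the same initial vertex, and arcs with the same terminal vertex, are equivalent.

Groups act on the left, and $G(x)$ is the orbit of $x$ under $G$. A \emph{congruence} for a group action is an invariant equivalence relation. A transitive action is \emph{primitive} if its only congruences are equality and the universal relation. On a set with more than one point this means that the stabilizers are maximal subgroups. A digraph is \emph{primitive} if its automorphism group is primitive on the vertices.

\section{Restrictions imposed by primitivity}

We start by recording what known results say about the digraphs we are looking for. This section is not needed for the construction.

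\begin{proposition}\label{PNecessary}
Let $\Gamma$ be an infinite, connected, locally finite digraph that is primitive and highly-arc-transitive.
\begin{description}
\item[(a)] $\Gamma$ does not have Property Z, and its reachability relation is universal.
\item[(b)] The in- and out-valencies are equal to the same composite number.
\item[(c)] $\Gamma$ has exactly one end.
\end{description}
\end{proposition}

\begin{proof}
{\bf (a)} and {\bf (b)}. A homomorphism onto $\vZZ$ is unique up to translation, so the parity of its values would define a congruence with two classes. Thus Property Z fails. Praeger \cite{Praeger} shows that an infinite connected vertex- and arc-transitive digraph with finite unequal in- and out-valencies has Property Z. Hence the valencies have a common value $d$, and $d\geq 2$ because $\Gamma\not\cong\vZZ$.

Call two vertices equivalent if the arcs leaving them lie in the same reachability class. This is a congruence in which two in-neighbours of a vertex are equivalent. It is therefore universal, and so is the reachability relation. By \cite[Theorem~3.3]{Malnic} this cannot happen when $d$ is prime.

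{\bf (c)} Set $G=\Aut(\Gamma)$ and suppose that there is more than one end. By the structure theory of primitive groups with more than one end (\cite{Moller1994}, in the form given in \cite[Theorem~1]{SmithStructure}), $G$ preserves a connected graph $X$ on the vertices of $\Gamma$ such that $X\setminus\{v\}$ has at least two components and $G_v$ permutes them transitively. Each component then contains an out-neighbour of $v$. So there is a 2-arc $u,v,w$ with $u$ and $w$ in the same component, and another with $u$ and $w$ in different components. This contradicts 2-arc-transitivity.
\end{proof}

\section{Digraphs of squares}\label{SSquares}

\begin{definition}
A \emph{frame} consists of a graph $L$ with vertex set $S$ and at least one edge, a group $F$ acting edge-transitively on $L$, a finite subgroup $K_s\leq F$ for each vertex $s$, and a non-empty set $\Sigma(e)\subseteq S$ for each edge $e$. We require that $K_{f(s)}=fK_sf^{-1}$ and $\Sigma(f(e))=f(\Sigma(e))$ for all $f\in F$, and that the following hold.
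\begin{description}
\item[(F1)] $K_s$ fixes $s$ and every neighbour of $s$.
\item[(F2)] If $s\in\Sigma(e)$ then some element of $K_s$ interchanges the two vertices of $e$.
\item[(F3)] If $x\in e$ then $K_x$ is transitive on $\Sigma(e)$.
\end{description}
\end{definition}

The graph $L$ need not be locally finite. A frame is fixed throughout this section. Two consequences of the definition will be used repeatedly:
\begin{align}
&\text{if $s\in\Sigma(e)$ then $s$ is neither equal nor adjacent to a vertex of $e$;}\label{far}\\
&\text{if $s\in\Sigma(e)$ and $e'\in K_s(e)$ then $s\in\Sigma(e')$ and $e\in K_s(e')$.}\label{symm}
\end{align}
The first follows from (F1) and (F2), and the second holds because $K_s$ fixes~$s$.

Let $W$ be the right-angled Coxeter group of $L$, that is,
$$W=\langle\, S\mid s^2=1\text{ for }s\in S,\ \ xy=yx\text{ for each edge }\{x,y\}\,\rangle.$$
An element of $W$ is \emph{even} or \emph{odd} according to the length of the words representing it. A word is \emph{reduced} if no shorter word represents the same element. We use Tits' solution of the word problem, see \cite[Section~3.4]{Davis}. It says that a word is reduced if and only if it has no subword $sus$ where $u$ is a possibly empty word in the neighbours of $s$, and that two reduced words for the same element differ by a sequence of interchanges of consecutive letters that are adjacent in $L$. Call a word \emph{rigid} if consecutive letters are always distinct and non-adjacent. A rigid word is thus the only reduced word for the element it represents.

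Let $H_s$ be the set of elements of $W$ that have no reduced word beginning with $s$. Given any one reduced word for $w$, we have $w\notin H_s$ precisely when that word has an occurrence of $s$ preceded only by neighbours of $s$.

\begin{lemma}\label{LWall}
Suppose that $w\in H_s$, $x\in S$ and $wx\notin H_s$. Then $x=s$ and $w$ is a product of neighbours of $s$.
\end{lemma}

\begin{proof}
If $wx$ were shorter than $w$, then appending $x$ to a reduced word for $wx$ beginning with $s$ would show that $w\notin H_s$. So a reduced word for $w$ followed by $x$ is reduced. It has an occurrence of $s$ preceded only by neighbours of $s$, and as $w\in H_s$ this occurrence is the last letter.
\end{proof}

For an edge $e=\{x,y\}$ let $W_e$ be the subgroup $\{1,x,y,xy\}$. A coset $wW_e$ is called a \emph{square} of \emph{type} $e$. A square determines its type. It has two even and two odd elements, and two of its elements of opposite parity differ by right multiplication by $x$ or $y$.

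\begin{definition}
The \emph{digraph of squares} $\Gamma$ of the frame has the squares as its vertices. Its arcs are the pairs
$$(aW_e,\ asW_{e'})\qquad\text{with $a$ even, $s\in\Sigma(e)$ and $e'\in K_s(e)$.}$$
\end{definition}

By (\ref{symm}), the in-neighbours of a square $Q$ of type $e$ are the squares $bsW_{e'}$ with $b\in Q$ odd, $s\in\Sigma(e)$ and $e'\in K_s(e)$.

Left multiplication by an even element induces an automorphism of $\Gamma$. Each $f\in F$ acts on $W$ as a group automorphism, and this too induces an automorphism of $\Gamma$. Hence so does the map
$$f_b\colon W\to W,\qquad f_b(bw)=bf(w),$$
for every $b\in W$, since it is $f$ followed by left multiplication by the even element $bf(b)^{-1}$.

\begin{lemma}\label{LValency}
The digraph $\Gamma$ is infinite, vertex-transitive and skew-symmetric. Its in- and out-valencies equal $2\,|\Sigma(e)|\,|K_s(e)|$, where $e$ is an edge and $s\in\Sigma(e)$.
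\end{lemma}

\begin{proof}
By (\ref{far}) there are arbitrarily long rigid words, so $W$ and $\Gamma$ are infinite. Every square contains an even element and $F$ is edge-transitive, so $\Gamma$ is vertex-transitive. Left multiplication by an odd element interchanges in- and out-neighbours, which gives skew-symmetry.

The out-neighbours of $W_e$, where $e=\{x,y\}$, are the squares $asW_{e'}$ with $a\in\{1,xy\}$, $s\in\Sigma(e)$ and $e'\in K_s(e)$. By (\ref{far}) and (\ref{symm}), the word $s$ or $xys$ followed by a reduced word in the letters of $e'$ is reduced. So $as$ is the unique shortest element of $asW_{e'}$, and the square determines $a$, $s$ and $e'$. By (F3) the number $|K_s(e)|$ is the same for all $s\in\Sigma(e)$.
\end{proof}

For $b\in W$, $s\in S$ and $k\in K_s$, define the \emph{twist} $\tau(b,s,k)\colon W\to W$ to be equal to $k_b$ on $bH_s$ and to the identity elsewhere.

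\begin{lemma}\label{LTwist}
The twist $\tau=\tau(b,s,k)$ agrees with $k_b$ on every square that meets $bH_s$, and fixes every square that is not contained in $bH_s$. It induces an automorphism of $\Gamma$.
\end{lemma}

\begin{proof}
Since $k$ fixes $s$ it preserves $H_s$. So $\tau$ is a permutation of $W$, with inverse $\tau(b,s,k^{-1})$. By Lemma~\ref{LWall} and (F1),
\begin{equation}\label{cross}
\begin{gathered}
\text{if $r\in S$ and exactly one of $w$, $wr$ lies in $bH_s$,}\\
\text{then $r=s$ and $k_b$ fixes both $w$ and $ws$.}
\end{gathered}
\end{equation}
A square of type $e$ that meets both $bH_s$ and its complement contains such a pair $w,wr$ with $r\in e$. Then $s\in e$, so $k$ fixes both vertices of $e$, and $k_b$ fixes the square $wW_e$ pointwise. This proves the first statement.

Now let $(aW_e,arW_{e'})$ be an arc, with $a$ even, $r\in\Sigma(e)$ and $e'\in K_r(e)$. If $a$ and $ar$ both lie in $bH_s$ then $\tau$ acts on this arc as $k_b$ does. If neither does then $\tau$ fixes the arc. Otherwise (\ref{cross}) shows that $r=s$ and that the image is
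$$(aW_{k(e)},\ asW_{e'})\qquad\text{or}\qquad(aW_e,\ asW_{k(e')}).$$
Both are arcs, by (\ref{symm}). The same argument applies to $\tau^{-1}$.
\end{proof}

\begin{theorem}\label{THat}
The digraph of squares of a frame is highly-arc-transitive.
\end{theorem}

\begin{proof}
Let $Q_0,\ldots,Q_n$ be an $n$-arc with $n\geq 1$. We show that the group of automorphisms fixing each $Q_i$ is transitive on the out-neighbours of $Q_n$. Since every vertex has an in-neighbour, the same then holds for $n=0$, and the theorem follows from vertex-transitivity by induction on $n$.

Let $e_i$ be the type of $Q_i$. For $1\leq i\leq n$ there are an even element $a_{i-1}\in Q_{i-1}$ and a letter $s_i\in\Sigma(e_{i-1})\cap\Sigma(e_i)$ such that $b_i=a_{i-1}s_i\in Q_i$. For $1\leq i<n$ we have $a_i=b_ix_i$ with $x_i\in e_i$. Write $b=b_n$. Then for $j<n$
$$a_j=bw_j,\qquad\text{where}\quad w_j=s_nx_{n-1}s_{n-1}\cdots x_{j+1}s_{j+1}.$$
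The out-neighbours of $Q_n$ are the squares
$$[x,s,e]=bxsW_e\qquad\text{with $x\in e_n$, $s\in\Sigma(e_n)$, $e\in K_s(e_n)$.}$$
For such $x$ and $s$ the words $w_j$, $xw_j$ and $sxw_j$ are rigid, by (\ref{far}). We apply Lemma~\ref{LTwist} to three kinds of twists.

First, by (F2) choose $k\in K_{s_n}$ interchanging the vertices of $e_n$, and consider $\tau(b,s_n,k)$. It fixes $Q_j$ for $j<n$, because $w_j\notin H_{s_n}$. It takes $Q_n=bW_{e_n}$ to $bW_{k(e_n)}=Q_n$. The word $xs$ is rigid and $x\neq s_n$, so $xs\in H_{s_n}$, and the twist takes $[x,s,e]$ to $[k(x),k(s),k(e)]$. We can thus change the first coordinate at will.

Next consider $\tau(bx,x,k)$ with $k\in K_x$. Neither $xw_j$ nor $x$ lies in $H_x$, so $a_j$ and $b$ lie outside $bxH_x$ and all of $Q_0,\ldots,Q_n$ are fixed. As $s\in H_x$, the twist takes $[x,s,e]$ to $[x,k(s),k(e)]$. By (F3) we can change the second coordinate at will while keeping the first.

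Finally consider $\tau(bxs,s,k)$ with $k\in K_s$. Neither $sxw_j$ nor $sx$ lies in $H_s$, so again $Q_0,\ldots,Q_n$ are fixed. This twist takes $[x,s,e]$ to $[x,s,k(e)]$, so we can change the third coordinate at will while keeping the other two.
\end{proof}

\begin{theorem}\label{TPrimitive}
Suppose that $L$ is connected, that $F$ is primitive on the edges of $L$, and that $K_s$ stabilizes an edge $e$ only when $s\in e$. Then the digraph of squares is primitive and connected.
\end{theorem}

\begin{proof}
Let $\sim$ be a congruence for $\Aut(\Gamma)$, and suppose that $Q\sim Q'$ with $Q\neq Q'$. We first find two distinct equivalent squares that intersect. Assume that $Q$ and $Q'$ are disjoint, and choose $b\in Q$ and $b'\in Q'$ with $b^{-1}b'$ as short as possible. Let $e$ be the type of $Q$ and let $s$ be the first letter of a reduced word for $b^{-1}b'$. Then $s\notin e$, for otherwise we could replace $b$ by $bs$. Choose $k\in K_s$ with $k(e)\neq e$. The twist $\tau(b,s,k)$ fixes $Q'$, since $b'\notin bH_s$, and it takes $Q=bW_e$ to $bW_{k(e)}$. Hence $bW_e\sim Q'\sim bW_{k(e)}$.

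So in any case some $b\in W$ lies in two distinct equivalent squares. The automorphisms $f_b$ with $f\in F$ permute the squares containing $b$ in the same way as $F$ permutes the edges of $L$. By primitivity, all squares containing $b$ are equivalent. Multiplying by even elements, we get the same conclusion for every element with the parity of $b$.

Let $w$ have the opposite parity. If edges $e$ and $e'$ share a vertex $s$, then $wW_e$ and $wW_{e'}$ both contain $ws$ and are therefore equivalent. As $L$ is connected, all squares containing $w$ are equivalent.

Finally, for all $w\in W$ and $s\in S$ some square contains both $w$ and $ws$. Since $S$ generates $W$, the relation $\sim$ is universal. Thus $\Gamma$ is primitive. Its components are the classes of a congruence and are not single vertices, so it is connected.
\end{proof}

\section{Frames from hyperbolic groups}\label{SFrames}

Fix a prime $p\geq 5$. Let $D$ be the dihedral group of order $2p$ and let $u\in D$ have order $p$. Put
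$$M=D\wr\ZZ_2=(A\times B)\rtimes\langle t\rangle,$$
where $A$ and $B$ are copies of $D$ interchanged by the involution $t$. Let $\Delta$ be the diagonal subgroup of $A\times B$, and let $E=\Delta\times\langle t\rangle$, which is the centralizer of $t$ in $M$.

Let $T\cong\ZZ_p^2$ be the Sylow $p$-subgroup of $M$. The group $M/T$ is dihedral of order 8 and acts faithfully and irreducibly on $T$, so every non-trivial normal subgroup of $M$ contains $T$. Set $z=(u,u^2)\in T$. The conjugates of $z$ in $M$ are $(u^{\pm1},u^{\pm2})$ and $(u^{\pm2},u^{\pm1})$. Since $p\geq5$, these are eight distinct elements, none of which lies in $A$ or $E$. In particular $C_M(z)=T$.

Take one more copy $C$ of $D$ and identify one of its involutions with $t$. Then $P=\Delta\times C$ contains $E$. Define $F_0$ to be the HNN-extension of $M*_EP$ along an isomorphism from $A$ to $C$, with stable letter $h$, so that
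$$hAh^{-1}=C.$$
Thus $F_0$ is the fundamental group of a graph of finite groups with two vertex groups $M$ and $P$, joined by two edges with groups $E$ and $A\cong C$. It is finitely generated and virtually free, hence hyperbolic.

We keep the same names for the images of these elements and subgroups in quotients of $F_0$. Maps between quotients are always the natural ones.

\begin{definition}
A quotient $F$ of $F_0$ is \emph{admissible} if the following hold.
\begin{description}
\item[(A1)] $M$ embeds in $F$.
\item[(A2)] If $g\in F$ and $gzg^{-1}\in M$ then $g\in M$.
\item[(A3)] An element of $A\times B$ that is conjugate in $F$ to an element of $A$ lies in $A\cup B$.
\item[(A4)] Every element of finite order in $F$ has order dividing $4p$.
\end{description}
\end{definition}

By (A2), the normalizers of $T$ and of $A\times B$ in an admissible group are both equal to $M$, and the centralizer of $z$ is $T$. The direct limit of a sequence of successive admissible quotients is admissible, because an equation that holds in the limit holds in some term of the sequence.

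\begin{lemma}
The group $F_0$ is admissible.
\end{lemma}

\begin{proof}
We use the action on the Bass--Serre tree \cite{Serre}. The vertex groups embed and every element of finite order is conjugate into $M$ or $P$, which gives (A1) and (A4). Let $o$ be the vertex of the tree corresponding to $M$. The stabilizers of the edges at $o$ are $M$-conjugates of $E$ and $A$, so $z$ fixes none of these edges, and $o$ is its only fixed vertex. If $gzg^{-1}\in M$ then $z$ fixes $g^{-1}(o)$, and so $g\in M$. This is (A2).

Suppose that $a\in A$ and $gag^{-1}\in M$. Then $a$ fixes the path from $o$ to $g^{-1}(o)$. Hence $gag^{-1}$ arises from $a$ by a sequence of steps, each of which is a conjugation within a vertex group or a passage to the other vertex group through an edge group. Consider the sets
$$J_M=A\cup B\cup\bigl(M\setminus(A\times B)\bigr),\qquad
J_P=C\cup\{\delta c\mid\delta\in\Delta,\ c\in C\text{ of order }2\}.$$
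They are unions of conjugacy classes of $M$ and $P$ respectively. Both meet $E$ in $\{1\}\cup\Delta t$, the first contains $A$, and the second contains $C$. So no step leads out of these sets, and $gag^{-1}\in J_M$. This proves (A3).
\end{proof}

Let $F$ be admissible. Let $S$ be the set of conjugates of $A$ in $F$, with $F$ acting by conjugation, and write $K_s$ for $s\in S$ when it is regarded as a subgroup. Note that $A,B,C\in S$. The edges of $L$ are the images under $F$ of $e_0=\{A,B\}$. The stabilizer of $e_0$ normalizes $A\times B$ and so equals $M$. We may therefore define $\Sigma(e_0)$ to be the $M$-orbit of the vertex $C$, and put $\Sigma(f(e_0))=f(\Sigma(e_0))$.

\begin{lemma}\label{LFrame}
For an admissible group $F$ these data form a frame. Its digraph of squares, denoted $\Gamma(F)$, has in- and out-valency $4p^2$. Furthermore:
\begin{description}
\item[(a)] $K_s$ stabilizes an edge $e$ only when $s\in e$.
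\item[(b)] If $s\in\Sigma(e)$ then distinct edges in $K_s(e)$ are disjoint.
\item[(c)] Vertices $s$ and $s'$ are adjacent if and only if $K_s$ and $K_{s'}$ centralize each other and $K_sK_{s'}$ contains a conjugate of $z$.
\item[(d)] If $M$ is a maximal subgroup of $F$ then $\Gamma(F)$ is primitive and connected.
\end{description}
\end{lemma}

\begin{proof}
Condition (F1) holds because $A$ and $B$ centralize each other, and (F2) holds because $t\in C$. The group $E$ normalizes $C$ and $M=AE=BE$, which gives (F3).

{\bf (a)} We may assume that $e=e_0$, so $K_s\leq M$. The subgroup of order $p$ in $K_s$ lies in $T$, and hence by (A3) in $A$ or in $B$. It is then not normalized by any element of $M\setminus(A\times B)$. So $K_s\leq A\times B$, and (A3) gives $K_s\subseteq A\cup B$. Therefore $K_s$ is $A$ or $B$.

We can now compute the valency. Since $t\in C$, the group $C$ is neither $A$ nor $B$, and so $C\not\leq M$. As $\langle t\rangle$ is maximal in $C$, we get $C\cap M=\langle t\rangle$ and $|C(e_0)|=p$. The normalizer of $C$ in $M$ centralizes $t$ and so equals $E$. Thus $|\Sigma(e_0)|=|M:E|=2p$, and Lemma~\ref{LValency} gives the valency $4p^2$.

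{\bf (b)} It suffices to show that if $c\in C$ and $c(e_0)$ meets $e_0$ then $c\in M$. The group $c(A\times B)c^{-1}$ contains $A$ or $B$, and it contains $c\Delta c^{-1}=\Delta$. Since $A\Delta=B\Delta=A\times B$, the element $c$ normalizes $A\times B$, as required.

{\bf (c)} The conditions are clearly necessary. For the converse we may assume that $z\in K_sK_{s'}$. As $D$ has trivial centre, this product is isomorphic to $D\times D$. Its Sylow $p$-subgroup is normal, has order $p^2$ and centralizes $z$, so it is $T$. Hence $K_s$ and $K_{s'}$ lie in $M$. They are distinct, and {\bf (a)} gives $\{s,s'\}=e_0$.

{\bf (d)} Maximality of $M$ means that $F$ is primitive on the edges of $L$. The group $h^{-1}\Delta h$ centralizes $A$. If it were contained in $M$ it would equal $C_M(A)=B$, and $\Delta$ would be conjugate to $A$, contrary to (A3). So the vertex $A$ lies on more than one edge. The edge sets of the components of $L$ are the classes of a congruence, which must then be universal. There are no isolated vertices, so $L$ is connected. Now apply Theorem~\ref{TPrimitive}.
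\end{proof}

It remains to make $M$ maximal. The next lemma shows that the hypothesis of Ol'shanskii's theorem holds for every subgroup that needs to be dealt with.

\begin{lemma}\label{LOvergroups}
Let $F$ be admissible and let $H$ be a subgroup properly containing $M$. Then $H$ is infinite, is not virtually cyclic, and normalizes no non-trivial finite subgroup of $F$.
\end{lemma}

\begin{proof}
Suppose first that $H$ is finite. By (A4) the only primes dividing $|H|$ are $2$ and $p$, so $H$ is soluble by Burnside's theorem. Since $N_H(T)=M$, the group $T$ is a Sylow $p$-subgroup of $H$. Let $R$ be a minimal normal subgroup of $H$. If $R$ is a $p$-group then $R\leq T$, so $R=T$ and $H=M$, which is excluded.

Thus $R$ is an elementary abelian 2-group, and we regard it as an $\mathbb{F}_2M$-module. It has no non-zero vector fixed by $T$, because $C_F(z)=T$. Over the algebraic closure of $\mathbb{F}_2$ it is therefore a direct sum of eigenspaces for non-trivial characters of $T$. Let $r\in D$ be an involution and put $c=(r,1)t\in M$. Then $c$ has order 4 and $c^2=(r,r)$ inverts $T$. So $\langle c\rangle$ permutes the eigenspaces in orbits of length 4, and $1+c+c^2+c^3$ does not annihilate $R$. Consequently there is $y\in R$ such that
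$$(yc)^4=y\cdot cyc^{-1}\cdot c^2yc^{-2}\cdot c^3yc^{-3}\neq1.$$
Then $yc$ has order 8, contrary to (A4). We have shown that no finite subgroup of $F$ properly contains $M$.

Now suppose that $H$ normalizes a finite subgroup $N\neq1$. Then $NM$ is finite, so $N$ is a normal subgroup of $M$. Hence $T$ is the unique Sylow $p$-subgroup of $N$, and $H\leq N_F(T)=M$, a contradiction.

Finally, an infinite virtually cyclic group has a finite normal subgroup with infinite cyclic or infinite dihedral quotient. For $H$ this normal subgroup would be trivial, which is impossible since $|M|>2$.
\end{proof}

Say that a homomorphism \emph{respects} a subset $Y$ of its domain if it is injective on $Y$ and takes non-conjugate elements of $Y$ to non-conjugate elements. The following is a special case of \cite[Theorems~1 and~2]{Ol}. It is restated and extended in \cite[Lemma~1.1 and Theorem~1]{Minasyan}.

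\begin{theorem}[Ol'shanskii]\label{TOl}
Let $F$ be a hyperbolic group and $Y\subseteq F$ a finite set. Let $H$ be an infinite subgroup that is not virtually cyclic and normalizes no non-trivial finite subgroup of $F$. Then there is a homomorphism $\pi$ from $F$ onto a hyperbolic group $F'$ such that
\begin{itemize}
\item[{\rm (i)}] $\pi(H)=F'$ and $\pi$ respects $Y$;
\item[{\rm (ii)}] $C_{F'}(\pi(y))=\pi(C_F(y))$ for all $y\in Y$;
\item[{\rm (iii)}] every element of finite order in $F'$ is the image of an element of finite order in $F$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{CStep}
Let $F$ be admissible and hyperbolic, and let $Y\subseteq F$ be finite.
\begin{description}
\item[(a)] If a subgroup $H$ properly contains $M$, then $F$ has an admissible hyperbolic quotient $F'$ such that $F\to F'$ respects $Y$ and maps $H$ onto $F'$.
\item[(b)] $F$ has an admissible hyperbolic quotient $F'$ such that $F\to F'$ respects $Y$ and is not injective.
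\end{description}
\end{corollary}

\begin{proof}
{\bf (a)} By Lemma~\ref{LOvergroups} we can apply Theorem~\ref{TOl} to $H$ and the set $Y\cup M$. Conditions (A1) and (A3) for $F'$ follow from (i), and (A4) follows from (iii). Suppose that $g\in F'$ and $gzg^{-1}=m\in M$. By (i) the elements $z$ and $m$ are conjugate in $F$, and by (A2) for $F$ we have $m=m_1zm_1^{-1}$ with $m_1\in M$. Then $m_1^{-1}g$ lies in $C_{F'}(z)$, which equals $T$ by (ii). So $g\in M$.

{\bf (b)} An infinite hyperbolic group that is not virtually cyclic has an infinite quotient of finite exponent \cite{IO}. Let $N$ be the kernel of such a quotient of $F$. It is infinite, because $F$ has elements of infinite order, and it has infinite index. So $H=NM$ lies strictly between $M$ and $F$. The map given by {\bf (a)} takes this proper subgroup onto $F'$ and hence is not injective.
\end{proof}

\section{Primitive highly-arc-transitive digraphs}\label{SMain}

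Repeated use of Corollary~\ref{CStep}{\bf (a)} already yields one primitive example. To tell many examples apart we count vertices in balls. For an admissible group $F$, let $\beta_F(n)$ be the number of vertices at distance at most $n$ from a given vertex of $\Gamma(F)$. By vertex-transitivity the function $\beta_F$ depends only on the isomorphism type of $\Gamma(F)$.

\begin{lemma}\label{LGrowth}
Let $F$ be admissible, and let $\pi\colon F\to F'$ range over the maps onto admissible quotients of $F$.
\begin{description}
\item[(a)] $\beta_{F'}(n)\leq\beta_F(n)$ for all $n$.
\item[(b)] For each $n$ there is a finite set $Y\subseteq F$ such that $\beta_{F'}(n)=\beta_F(n)$ whenever $\pi$ respects $Y$.
\item[(c)] If $F=\langle M,C\rangle$ and $\pi$ is not injective then $\beta_{F'}(n)<\beta_F(n)$ for some $n$.
\end{description}
\end{lemma}

\begin{proof}
{\bf (a)} The map $\pi$ takes vertices and edges of the frame of $F$ to vertices and edges of the frame of $F'$. It takes $\Sigma(e)$ onto $\Sigma(\pi(e))$ and $K_s(e)$ onto $K_{\pi(s)}(\pi(e))$. So it induces a parity-preserving homomorphism of the Coxeter groups. This takes each square $Q$ onto a square, and takes the in- and out-neighbours of $Q$ onto those of its image. The ball of radius $n$ about $W_{e_0}$ is therefore mapped onto a ball of radius $n$ in $\Gamma(F')$.

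{\bf (b)} Choose a finite set $S_0\subseteq S$ such that all squares in this ball are contained in the subgroup $\langle S_0\rangle$ of $W$. Let $Y$ consist of $z$ and the elements of the sets $K_sK_{s'}$ with $s,s'\in S_0$. Suppose that $\pi$ respects $Y$. Then it is injective on $S_0$, and by Lemma~\ref{LFrame}{\bf (c)} it takes non-adjacent vertices of $S_0$ to non-adjacent vertices. So reduced words in $S_0$ remain reduced. The induced map is thus injective on $\langle S_0\rangle$, and hence on the ball.

{\bf (c)} Let $s$ be the vertex $C$ of $L$. The squares $W_{c(e_0)}$ with $c\in C$ have the common out-neighbour $sW_{e_0}$. So $C$ preserves the component of $\Gamma(F)$ containing $W_{e_0}$. The group $M$ also preserves it, and hence so does $F$. Let $g\neq1$ lie in the kernel of $\pi$. Then $g\notin M$, so $W_{e_0}$ and $W_{g(e_0)}$ are distinct vertices of this component with the same image. Take $n$ to be their distance.
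\end{proof}

\begin{theorem}\label{TMain}
For every prime $p\geq5$ there are $2^{\aleph_0}$ pairwise non-isomorphic infinite connected digraphs with in- and out-valency $4p^2$ that are both primitive and highly-arc-transitive.
\end{theorem}

\begin{proof}
Enumerate $F_0$ as $g_0,g_1,\ldots$. For each finite string $\sigma$ of zeros and ones we define an admissible hyperbolic group $F^\sigma$, generated by $M$ and $C$, and a finite set $Y^\sigma\subseteq F^\sigma$. For $i=0,1$ the group $F^{\sigma i}$ will be a quotient of $F^\sigma$ by a map that respects $Y^\sigma$ and takes it into $Y^{\sigma i}$. For the empty string, apply Corollary~\ref{CStep}{\bf (a)} to the subgroup $\langle M,C\rangle$ of $F_0$, and let the finite set be empty.

Suppose that $F^\sigma$ and $Y^\sigma$ are defined and that $\sigma$ has length $j$. If the image of $g_j$ in $F^\sigma$ lies in $M$, put $F^{\sigma0}=F^\sigma$. Otherwise let $F^{\sigma0}$ be given by Corollary~\ref{CStep}{\bf (a)} for the subgroup $\langle M,g_j\rangle$ and the set $Y^\sigma$. Next, by Corollary~\ref{CStep}{\bf (b)}, let $F^{\sigma1}$ be a proper admissible hyperbolic quotient of $F^{\sigma0}$ by a map that respects the image of $Y^\sigma$. By Lemma~\ref{LGrowth}{\bf (c)} there is a number $n_\sigma$ with
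$$\beta_{F^{\sigma1}}(n_\sigma)<\beta_{F^{\sigma0}}(n_\sigma).$$
Let $Y^{\sigma1}$ be the image of $Y^\sigma$. Let $Y^{\sigma0}$ be the image of $Y^\sigma$ together with the set that Lemma~\ref{LGrowth}{\bf (b)} provides for $F^{\sigma0}$ and $n_\sigma$.

For an infinite string $\omega$, let $F^\omega$ be the direct limit of the groups $F^\sigma$ over the initial segments $\sigma$ of $\omega$. It is admissible, and each map $F^\sigma\to F^\omega$ respects $Y^\sigma$. The subgroup $M$ is proper in $F^\omega$, as it does not contain $C$. By construction every element of $F^\omega$ outside $M$ generates $F^\omega$ together with $M$. So $M$ is maximal. By Lemma~\ref{LValency}, Theorem~\ref{THat} and Lemma~\ref{LFrame}, the digraph $\Gamma(F^\omega)$ has all the stated properties.

Let $\omega$ and $\omega'$ be distinct, say with initial segments $\sigma0$ and $\sigma1$ respectively. Parts {\bf (a)} and {\bf (b)} of Lemma~\ref{LGrowth} give
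$$\beta_{F^{\omega'}}(n_\sigma)\leq\beta_{F^{\sigma1}}(n_\sigma)<\beta_{F^{\sigma0}}(n_\sigma)=\beta_{F^\omega}(n_\sigma).$$
Hence $\Gamma(F^\omega)$ and $\Gamma(F^{\omega'})$ are not isomorphic.
\end{proof}

Proposition~\ref{PNecessary} rules out prime valencies, whereas a universal reachability relation is possible for every composite valency \cite{DMS}. The smallest valency obtained above is 100, and the following remains open.

\begin{question}
For which composite numbers $d$ is there a primitive highly-arc-transitive digraph with in- and out-valency $d$? Is there one with $d=4$?
\end{question}

\section{Descendant sets and tidy subgroups}

Although the digraphs in Theorem~\ref{TMain} are pairwise non-isomorphic, their descendant sets do not distinguish them.

\begin{theorem}\label{TDescendants}
Let $F$ be admissible. The descendants of a vertex of $\Gamma(F)$ span a rooted tree with out-valency $4p^2$.
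\end{theorem}

\begin{proof}
We show that an $n$-arc $Q_0,\ldots,Q_n$ with $Q_0=W_{e_0}$ is determined, together with its length, by $Q_n$. For $n\geq 1$ use the notation from the proof of Theorem~\ref{THat}. Then $Q_n=b_nW_{e_n}$ and
$$b_n=a_0\,s_1x_1s_2\cdots x_{n-1}s_n,$$
where $a_0$ is either empty or the product of the two letters of $e_0$. Append a reduced word in the letters of $e_n$. By (\ref{far}), any two consecutive letters of the resulting word are distinct and non-adjacent, except for the two letters of $a_0$ and the two appended letters, when these are present. So the word is reduced, and $b_n$ is the unique shortest element of $Q_n$. In particular $Q_n\neq Q_0$.

The reduced words for $b_n$ differ only in the order of the letters of $a_0$, and $a_0\neq1$ precisely when they begin with two adjacent letters. Hence $Q_n$ determines $n$, $a_0$ and all the $s_i$ and $x_i$. For $1\leq i<n$, Lemma~\ref{LFrame}{\bf (b)} shows that $e_i$ is the only edge in $K_{s_i}(e_{i-1})$ containing $x_i$. So all the squares $Q_i=b_iW_{e_i}$ are determined.
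\end{proof}

With the topology of pointwise convergence, the automorphism group of a connected locally finite digraph is totally disconnected and locally compact, and its vertex stabilizers are compact and open. By \cite{Moller2002}, a compact open subgroup $U$ of a totally disconnected locally compact group is \emph{tidy} for an element $g$, in the sense of Willis, if and only if
$$|U:U\cap g^nUg^{-n}|=|U:U\cap gUg^{-1}|^n\qquad\text{for all }n\geq1.$$
In that case the \emph{scale} of $g$ is $|U:U\cap g^{-1}Ug|$.

\begin{corollary}\label{CTidy}
For every prime $p\geq5$ there is a totally disconnected locally compact group with a compact open subgroup that is maximal among all proper subgroups and is tidy for an element of scale $4p^2$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be one of the digraphs constructed in Theorem~\ref{TMain} and let $U$ be the stabilizer of a vertex $v$ in $\Aut(\Gamma)$. By primitivity $U$ is maximal. Choose an automorphism $g$ taking $v$ to an out-neighbour. Then $v,g(v),\ldots,g^n(v)$ is an $n$-arc, so by Theorems~\ref{THat} and~\ref{TDescendants}
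$$|U:U\cap g^nUg^{-n}|=|U(g^n(v))|=(4p^2)^n.$$
Thus $U$ is tidy for $g$, and the scale of $g$ is the in-valency $4p^2$.
\end{proof}

\end{document}
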